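\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\cycle}{cycle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Langton's criterion for analytic sheaves]{A short proof of Langton's criterion for coherent analytic sheaves}
\author{Claude}
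\date{Autonomous unpublished manuscript}
\keywords{semistable reduction, coherent analytic sheaves, degree systems}
\subjclass[2020]{32G13, 14D20}

\begin{abstract}
We give a short proof of Toma's extension of Langton's valuative criterion to compact complex manifolds with real-valued degrees. Instead of showing that the slopes in a sequence of elementary modifications become stationary, we pass to the union of the sequence. We also determine exactly for which degree systems the criterion holds.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Properness of moduli spaces of sheaves often rests on a theorem of Langton: a one-parameter degeneration of semistable sheaves can be modified so that its central fibre is semistable too \cite{Langton}, \cite[Theorem 2.B.1]{HL}. One repeatedly performs the elementary modification along the maximal destabilizing subsheaf of the central fibre. To see that this process stops, one first shows that the slopes of these subsheaves become stationary. Later versions, such as \cite[Theorem 5.1]{Langer} and \cite[Theorem 16.1]{BLMNPS}, follow the same pattern.

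Toma extended the theorem to compact complex manifolds, with semistability defined by a system of real-valued degree functions \cite[Theorem 3.1]{Toma}. This covers irrational polarizations, K\"ahler classes and Gauduchon metrics. Slopes are then no longer discrete, and he obtains their stationarity by cutting the $k$-th central fibre into $2^{k+1}$ pieces. This argument sits inside an induction on the number of degree functions, which starts from a separate result on purity. It is followed by a splitting of the central fibres, an inductive verification of flatness and an application of Artin approximation. We know of no other proof in this generality; the survey \cite{PT} also refers to this one.

The purpose of this note is to give a proof which needs none of these steps, and no Harder--Narasimhan filtrations. Section \ref{section:degrees} contains the definitions. The criterion is Theorem \ref{thm:main} and is proved in Section \ref{section:disc}. We do not discuss the results of \cite{Toma} over bases of higher dimension.

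The statement needs one correction. The last sentence of the proof in \cite{Toma} tacitly uses that an inequality between slope vectors passes to the limit in a flat family. We call a degree system with this property \emph{admissible}. The property is automatic for slope semistability, for degrees which are constant in flat families, and more generally for degrees which vary harmonically, such as Gauduchon degrees (Proposition \ref{prop:admissible}). But the lexicographic order is not closed, and admissibility does not follow from the continuity required in \cite{Toma}. In Section \ref{section:necessity} we show that the criterion fails for every non-admissible system, and that such a system exists on a Hopf surface. Thus Theorem \ref{thm:main} proves the statement of \cite[Theorem 3.1]{Toma} for every degree system for which that statement is true.

Our method is to arrange the modifications in an ascending chain $F^0\subset F^1\subset\cdots$ and to study its union $F^\infty$. Let $t$ be the parameter. Since $F^\infty$ has no $t$-torsion, the sheaves $F^\infty/t^mF^\infty$ are automatically flat over $\C[t]/(t^m)$. They turn out to be coherent quotients of a single $F^k$, and they destabilize it if the chain is infinite. From \cite{Langton}, \cite{HL} and \cite{Toma} we keep the elementary modifications, the use of a reflexive hull to stop an ascending chain, and the final appeal to a space of quotients. The subsheaves along which we modify come from a torsion pair of the kind used for tilting, as in \cite{Bridgeland}. A related passage to an infinite union occurs in Fargues' reduction theory for $p$-divisible groups \cite[Section 3]{Fargues}.

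\section{Degree systems and semistability}\label{section:degrees}

Throughout, $X$ is a compact complex manifold of dimension $n$, and $0\le d'\le d\le n$. Sheaves on $X$ are coherent unless we say otherwise. Since $X$ is compact, ascending chains of subsheaves of such a sheaf are stationary \cite[Chapter 5, \S6]{GR}. If $\dim E\le p$, then $\cycle_p(E)$ denotes the $p$-dimensional part of the support of $E$, counted with multiplicities.

We write $\D$ for the unit disc, $t$ for its coordinate and $\D^*=\D\setminus\{0\}$. A \emph{flat family over $\D$} is a $\D$-flat coherent sheaf $E$ on $X\times\D$, and its fibres are denoted by $E_s$. Flatness over $\D$ means absence of $\cO_\D$-torsion, so it is inherited by subsheaves.

The following notions are those of \cite[Section 2]{Toma}.

\begin{Def}\label{def:degrees}
A \emph{degree function in dimension $p$} is a homomorphism $\deg_p:K_0(X)\to\R$ such that:
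\begin{enumerate}
\item on sheaves $E$ of dimension at most $p$ it is an additive function of $\cycle_p(E)$, positive on non-zero effective cycles;
\item a bounded interval contains only finitely many degrees of effective $p$-cycles;
\item it is continuous on flat families over complex spaces.
\end{enumerate}
It is \emph{strong} if it is locally constant on flat families. A \emph{$(d,d')$-degree system} is a vector $\deg=(\deg_d,\dots,\deg_{d'})$ of degree functions. We order $\R^{d-d'+1}$ lexicographically. A $d$-dimensional sheaf $E$ has \emph{slope vector} $\mu(E)=\deg(E)/\deg_d(E)$. It is \emph{semistable} if every non-zero subsheaf $A\subset E$ satisfies $\dim A=d$ and $\mu(A)\le\mu(E)$.
\end{Def}

By (1), $\deg(E)\ge0$ whenever $\dim E<d$. By (1)--(3), $\deg_d$ is constant on any flat family over $\D$ whose fibres have dimension at most $d$.

Let $E$ be a flat family of $d$-dimensional sheaves over $\D$, semistable over $\D^*$. Let $K\subset E$ be a coherent subsheaf with $E/K$ flat and $\dim K_0=d$. Then each $K_s$ is a $d$-dimensional subsheaf of $E_s$, so that $\mu(K_s)\le\mu(E_s)$ for $s\ne0$.

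\begin{Def}\label{def:admissible}
The degree system is \emph{admissible} if in this situation one always has $\mu(K_0)\le\mu(E_0)$.
\end{Def}

\begin{prop}\label{prop:admissible}
Suppose that $s\mapsto\deg_p(E_s)$ is harmonic for all flat families $E$ over $\D$ and all $p$ with $d'<p<d$. Then the degree system is admissible. In particular all strong systems and all systems with $d'\ge d-1$ are admissible.
\end{prop}

\begin{proof}
We may assume that $\mu(E_s)-\mu(K_s)$ does not vanish identically. Its first component which is not identically zero is a continuous function $f$ with $f\ge0$ on $\D^*$, so $f(0)\ge0$. If $f$ is the last component, we are done. Otherwise $f$ is harmonic, and $f(0)>0$ by the minimum principle.
\end{proof}

Degrees of the form $\deg_p(E_s)=\int_{X\times\{s\}}\omega\wedge\eta$ are harmonic if $\omega$ is a $\partial\bar\partial$-closed $(p,p)$-form on $X$ and $\eta$ is a closed $(n-p,n-p)$-form on $X\times\D$, such as a characteristic form of $E$. Indeed $\partial\bar\partial(\omega\wedge\eta)=0$, and $\partial\bar\partial$ commutes with integration over $X$. For the Gauduchon degree, $\eta$ is a Chern form of $\det E$.

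We end this section with a substitute for the maximal destabilizing subsheaf. Fix the slope vector $\mu_0$ of some $d$-dimensional sheaf and set
$$\theta(E):=\deg(E)-\deg_d(E)\,\mu_0 .$$
This function is additive and its first component is zero. It has the sign of $\mu(E)-\mu_0$ if $\dim E=d$, and it is non-negative if $\dim E<d$. Call a sheaf of dimension at most $d$ \emph{positive} if $\theta(Q)>0$ for each of its $d$-dimensional quotients $Q$. In particular, all sheaves of dimension less than $d$ are positive.

\begin{lemma}\label{lemma:positive}
Extensions of positive sheaves are positive. Every sheaf $E$ of dimension at most $d$ has a positive subsheaf $B$ such that all non-zero subsheaves $A\subset E/B$ satisfy $\dim A=d$ and $\theta(A)\le0$.
\end{lemma}

\begin{proof}
A $d$-dimensional quotient of an extension of two positive sheaves is an extension of quotients of these sheaves. Both quotients have $\theta\ge0$, and at least one is $d$-dimensional and so has $\theta>0$. This gives the first assertion.

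Let $B$ be a maximal positive subsheaf of $E$. Then $E/B$ has no non-zero positive subsheaf, hence no non-zero subsheaf of dimension less than $d$. Suppose that it has a subsheaf $A$ with $\theta(A)>0$, and choose one with $\deg_d(A)$ minimal. If $A/A'$ is $d$-dimensional, then $\deg_d(A')<\deg_d(A)$, so $\theta(A')\le0$ and $\theta(A/A')>0$. Thus $A$ is positive, a contradiction.
\end{proof}

\section{Families over a disc}\label{section:disc}

\begin{thm}\label{thm:main}
Let $X$ be a compact complex manifold with an admissible $(d,d')$-degree system. Let $F$ be a flat family of $d$-dimensional sheaves over $\D$ whose fibres over $\D^*$ are semistable. Then $F$ has a coherent subsheaf $F'$ which equals $F$ over $\D^*$ and whose central fibre $F'_0$ is semistable.
\end{thm}

As in \cite{Toma}, two general facts will be used.

The first is the existence of the relative Douady space \cite{Douady}, \cite{Pourcin}. For a coherent sheaf $E$ on $X\times\D$, the functor which sends a complex space $S$ over $\D$ to the set of $S$-flat coherent quotients of $E_S$ is represented by a complex space $\cD$ over $\D$. No properness of $\cD$ is needed.

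The second is local algebra over the regular rings $\cO_{X,x}$, cf.\ \cite[Propositions 1.1.6 and 1.1.10]{HL}. Put $E^D=\cExt^{n-d}(E,\omega_X)$. If $E$ is pure of dimension $d$, the natural map $E\to E^{DD}$ is injective. If $\dim Q\le d-2$, then $\cExt^{i}(Q,\omega_X)=0$ for $i\le n-d+1$. Consequently an ascending chain $I^0\subset I^1\subset\cdots$ of pure $d$-dimensional sheaves with $\dim I^k/I^0\le d-2$ for all $k$ embeds in $(I^0)^{DD}$, and so is stationary.

Semistability over $\D^*$ and admissibility enter the proof only through the following lemma.

\begin{lemma}\label{lemma:lifting}
Let $F$ be as in the theorem and let $0\ne K\subset F_0$. Suppose that for every $m\ge1$ the quotient $F_0\to F_0/K$ lifts to a coherent quotient of $F/t^mF$ which is flat over $\C[t]/(t^m)$. Then $\dim K=d$ and $\mu(K)\le\mu(F_0)$.
\end{lemma}

\begin{proof}
Let $q$ be the point defined by $F_0/K$ in the relative Douady space $\cD$ of $F$. The liftings give homomorphisms $\cO_{\cD,q}\to\C[t]/(t^m)$ sending $t$ to $t$, so $t$ is not nilpotent in $\cO_{\cD,q}$. By the Nullstellensatz, $t$ does not vanish identically near $q$, so it is non-constant on some irreducible curve germ through $q$. Normalizing this germ gives a holomorphic map $\gamma:(\D,0)\to(\cD,q)$ such that $t\circ\gamma$ vanishes only at $0$. The universal quotient pulls back to an exact sequence of flat families
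$$0\to\tilde K\to\tilde F\to\tilde Q\to0,\qquad \tilde F_s=F_{t(\gamma(s))},\quad \tilde K_0=K.$$
If $\dim K<d$, then $\deg_d(\tilde K_s)=0$ for all $s$, so $\tilde K_s=0$ for $s\neq0$ by the purity of $\tilde F_s$. A flat family supported on $X\times\{0\}$ is zero, which contradicts $K\ne0$. Hence $\dim K=d$, and admissibility gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $\theta$ using $\mu_0=\mu(F_0)$. We construct coherent sheaves
$$F=F^0\subset F^1\subset F^2\subset\cdots\subset F[t^{-1}]$$
as follows. Given $F^k$, let $B^k\subset F^k_0=F^k/tF^k$ be as in Lemma \ref{lemma:positive}, and let $tF^{k+1}$ be the preimage of $B^k$ in $F^k$. Then $tF^{k+1}\subset F^k\subset F^{k+1}$ and
$$F^{k+1}/F^k\cong B^k,\qquad G^k:=F^k_0/B^k=F^k/tF^{k+1}\subset F^{k+1}_0 .$$
Each $F^k$ is flat and equals $F$ over $\D^*$. Both $F^k_0$ and $F^{k+1}_0$ are extensions with factors $B^k$ and $G^k$, so all $F^k_0$ are $d$-dimensional with $\deg(F^k_0)=\deg(F_0)$. If some $B^k$ is zero, then $F^k_0$ is semistable and we take $F'=t^kF^k\subset F$.

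Suppose then that no $B^k$ is zero. In deriving a contradiction we are free to discard finitely many terms, that is, to replace $F$ by some $F^k$. For $k\ge1$ we regard $T^k:=F^k/F$ as a coherent $\cO_X$-module with a nilpotent endomorphism $t$. It is an iterated extension of $B^0,\dots,B^{k-1}$, so it is non-zero and positive. The kernel of $t$ on $T^k$ is $(t^{-1}F\cap F^k)/F$, which is isomorphic to
$$K^k:=(F\cap tF^k)/tF=\Ker(F_0\to F^k_0).$$
Thus $K^k\neq0$, and there is an exact sequence
\begin{equation}\label{seq:T}
0\to K^k\to T^k\xrightarrow{\ t\ }T^k\to T^k/tT^k\to0 .
\end{equation}

Now let $F^\infty:=\bigcup_kF^k$, a sheaf which need not be coherent, and put $G:=F^\infty/tF^\infty=\varinjlim F^k_0$.

\begin{claim}\label{claim}
The sheaf $G$ is coherent, and $F^k_0\to G$ is surjective for large $k$.
\end{claim}

Let $I^k$ be the image of $F^k_0$ in $G$. These images form an ascending chain with union $G$. For fixed $k$ the kernels of the maps $F^k_0\to F^l_0$ increase with $l$, hence are eventually constant. So for large $l$ the sheaf $I^k$ is isomorphic to the image of $F^k_0$ in $F^{l+1}_0$, which lies in $G^l$. Therefore $I^k$ is coherent, it is zero or pure of dimension $d$, and
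$$\deg_d(I^k)\le\deg_d(F_0),\qquad\theta(I^k)\le0 .$$
By property (2) of Definition \ref{def:degrees} we may assume, after discarding finitely many terms, that $\deg_d(I^k)$ is constant. Then $\dim I^k/I^0<d$. We check that the increasing sequence of cycles $Z_k:=\cycle_{d-1}(I^k/I^0)$ is eventually constant.
\begin{itemize}
\item If $d'<d$, then $\theta(I^k)\le0$ gives an upper bound for $\deg_{d-1}(I^k)$, hence for $\deg_{d-1}(Z_k)=\deg_{d-1}(I^k)-\deg_{d-1}(I^0)$. We conclude by (1) and (2).
\item If $d'=d$, then $\theta=0$, so the positive sheaves $T^k$ and $B^0$ have dimension less than $d$, and $K^k\subset B^0$. As $I^k/I^0$ is a quotient of $T^k/tT^k$, the sequence \eqref{seq:T} gives $Z_k\le\cycle_{d-1}(K^k)\le\cycle_{d-1}(B^0)$.
\end{itemize}
Discarding further terms, we get $\dim I^k/I^0\le d-2$ for all $k$. The chain $(I^k)$ then lies in $(I^0)^{DD}$ and is stationary. This proves the Claim.

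We may now assume that $F_0\to G$ is surjective. Then $F^\infty=F+tF^\infty$, and by iteration $F^\infty=F+t^mF^\infty$ for all $m$. So $F^\infty/t^mF^\infty$ is a quotient of $F/t^mF$ which lifts $F_0\to G$. Because $F^\infty$ has no $t$-torsion, this quotient is flat over $\C[t]/(t^m)$ and is an iterated extension of $m$ copies of $G$. In particular it is coherent.

The kernel of $F_0\to G$ equals $K^k$ for large $k$. Lemma \ref{lemma:lifting} gives $\deg_d(K^k)>0$ and $\theta(K^k)\le0$. By \eqref{seq:T}, the sheaves $K^k$ and $T^k/tT^k$ have the same degrees. Hence $T^k/tT^k$ is a $d$-dimensional quotient of $T^k$ with $\theta\le0$. This contradicts the positivity of $T^k$.
\end{proof}

\section{Necessity of admissibility}\label{section:necessity}

This section is not used in the proof of Theorem \ref{thm:main}. It shows that the hypothesis on the degree system can be neither weakened nor omitted.

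\begin{prop}\label{prop:converse}
A degree system for which the conclusion of Theorem \ref{thm:main} always holds is admissible.
\end{prop}

\begin{proof}
Let $K\subset E$ be as in Definition \ref{def:admissible}. Choose $E'\subset E$ equal to $E$ over $\D^*$ with $E'_0$ semistable, and put $K'=K\cap E'$. The sheaf $E'/K'\subset E/K$ is flat, so $K'_0\subset E'_0$. By continuity $\deg(K'_0)=\deg(K_0)$ and $\deg(E'_0)=\deg(E_0)$. Hence $\mu(K_0)=\mu(K'_0)\le\mu(E'_0)=\mu(E_0)$.
\end{proof}

\begin{prop}\label{prop:Hopf}
The Hopf surface $X=(\C^2\setminus\{0\})/2^{\Z}$ carries a $(2,0)$-degree system which is not admissible.
\end{prop}

\begin{proof}
We perturb the usual system $(\rk,\deg_g,\int_X\ch_2)$ attached to a Gauduchon metric $g$. The fibres $C_b$ of the projection $\pi:X\to\PP^1$ are identified with the elliptic curve $C=\C^*/2^\Z$ up to translation, so $\Pic^0(C_b)=\Pic^0(C)$ canonically. Since $H^2(X,\R)=0$, every irreducible curve in $X$ is a fibre, and every line bundle on $X$ has degree zero on the fibres. In particular a proper analytic subset of $X$ meets only finitely many fibres.

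\emph{Step 1: Restriction to the fibres.} A sheaf $E$ on $X$ is locally free near $C_b$ for almost all $b$, and $E|_{C_b}$ has degree zero. We show by induction on the rank that $E|_{C_b}$ is a semistable bundle, possibly zero, for almost all $b$. We may assume that $E$ is torsion-free. If $\pi_*E$ has rank zero, then $H^0(E|_{C_b})=0$ for almost all $b$, and by Riemann--Roch $E|_{C_b}$ has no subbundle of positive degree. Otherwise there is an injection $\pi^*\cO(-m)\to E$ for some $m$, and we apply the induction hypothesis to its cokernel.

\emph{Step 2: The degree function.} The Jordan--H\"older factors of a semistable bundle $V$ of degree zero on $C$ are line bundles $M_1,\dots,M_r\in\Pic^0(C)$. In a holomorphic family of bundles semistability is open, and the unordered tuple of these factors varies continuously \cite{Atiyah}, \cite{Tu}. For a continuous function $\varphi:\Pic^0(C)\to\R$ put $\varphi(V)=\sum_i\varphi(M_i)$ and
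$$\Phi(E):=\int_{\PP^1}\varphi(E|_{C_b})\,db,$$
where $db$ is a smooth probability measure. An exact sequence on $X$ stays exact on almost all fibres, so $\Phi$ is additive. It vanishes on torsion sheaves.

To see that $\Phi$ is continuous, let $E$ be a flat family over a complex space and let $s_j\to s$. For almost all $b$, the sheaf $E$ is locally free near $C_b\times\{s\}$ and $E_s|_{C_b}$ is semistable, so $\varphi(E_{s_j}|_{C_b})\to\varphi(E_s|_{C_b})$. Dominated convergence gives $\Phi(E_{s_j})\to\Phi(E_s)$. Thus $\deg_1:=\deg_g+\Phi$ is a degree function in dimension one.

Let $L$ be the line bundle on $X\times\C$ obtained from the trivial bundle on $(\C^2\setminus\{0\})\times\C$ by the identification $(z,s,v)\sim(2z,s,e^sv)$. The class of $L_s|_{C_b}$ in $\Pic^0(C)$ does not depend on $b$, and it is trivial only if $e^s\in2^\Z$. So these classes embed the disc $|s|\le1/4$ into $\Pic^0(C)$. By Tietze's theorem we can choose $\varphi$ so that
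$$\deg_1(L_s)=-|s|^2\qquad\text{for }|s|\le1/4.$$
In particular $\deg_1(\cO_X)=0$. We use the system $(\rk,\deg_1,\int_X\ch_2)$.

\emph{Step 3: The family.} Fix $x\in X$ and a small disc $\Delta$ around $0$, and let $\cI$ be the ideal sheaf of $\{x\}\times\Delta$. Since $H^2(X,\cO_X)=0$, semicontinuity and the Leray spectral sequence give $H^2(X\times\Delta,L)=0$. The sheaf $\cExt^1(\cI,L)$ is a trivial line bundle on $\{x\}\times\Delta$, and by this vanishing a generator of it comes from a global extension
$$0\to L\to F\to\cI\to0 .$$
This is Serre's construction, and $F$ is locally free, cf.\ \cite[Chapter I, \S5.1]{OSS}. All three sheaves are flat over $\Delta$, and
$$\mu(L_s)=(1,-|s|^2,0),\qquad\mu(F_s)=(1,-|s|^2/2,-1/2).$$
Thus $\mu(L_0)>\mu(F_0)$, and it remains to show that $F_s$ is semistable for small $s\ne0$.

Subsheaves of rank two do not destabilize, because torsion sheaves have $\deg\ge0$. A subsheaf of rank one has the same $\deg_1$ as its double dual, which is a line bundle $M\subset F_s$. If $M\subset L_s$, then $\deg_1(M)\le-|s|^2$. Otherwise $M$ injects into the ideal sheaf of $x$, so $M\cong\cO_X(-Y)$ for an effective divisor $Y$ through $x$. Then $Y$ contains the fibre $C_{\pi(x)}$, and $\deg_1(M)\le-c$, where $c>0$ is the degree of this fibre. In both cases $\deg_1(M)<-|s|^2/2$ as soon as $0<|s|^2<2c$.
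\end{proof}

\end{document}
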